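\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Kalton's converse to the Johnson--Zippin theorem]{A short proof of Kalton's converse to the Johnson--Zippin extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subspace of $\ell_1$ from which all $C[0,1]$-valued operators extend to $\ell_1$. Kalton proved that if $\ell_1/X$ has an unconditional finite-dimensional decomposition, or is the dual of a subspace of a space with such a decomposition, then some automorphism of $\ell_1$ carries $X$ onto a weak$^*$-closed subspace. We give a short direct proof. Extending a single operator yields an $\ell_1$-inequality in $\ell_1/X$, and one blocking of the decomposition turns this inequality into an explicit embedding of a predual into $c_0$.
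\end{abstract}

\maketitle

\section{Introduction}

The background to this note is a result of Johnson and Zippin \cite{JZ}:

\begin{Thm}
Every operator from a weak$^*$-closed subspace of $\ell_1=c_0^*$ into a space $C(K)$ is the restriction of an operator from $\ell_1$ into $C(K)$.
\end{Thm}

Kalton \cite[Theorem 5.2]{K} showed that, given some unconditionality, there are essentially no other examples. Suppose that all $C[0,1]$-valued operators on $X\subset\ell_1$ extend to $\ell_1$. Suppose also that $\ell_1/X$ either has an unconditional finite-dimensional decomposition (UFDD) or is isomorphic to the dual of a subspace of a space with a (UFDD). Then $\ell_1/X$ is isomorphic to the dual of a subspace of $c_0$, and $X$ is weak$^*$-closed up to an automorphism of $\ell_1$. We reprove this, under either hypothesis, as Theorem \ref{main}.

Kalton's argument, the only earlier one we know, has several stages. He first shows that $\ell_1/X$ has the ``very strong Schur property'', a condition on trees. Using unconditionality and a determinacy lemma he deduces an $\ell_1$-estimate for weak$^*$-null trees, which he dualizes by transfinite induction. He then renorms the predual as in \cite{GKL2} and applies the characterization of subspaces of $c_0$ in \cite{GKL}.

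None of these stages is needed here. We use the extension hypothesis to produce one operator $S$ from $\ell_1/X$ into the continuous functions on the cube $B_{\ell_\infty}$. The modulus of continuity of the functions $Sy$ tells us in advance how to block the (UFDD), so there are no trees to prune. The norms of the blocks turn out to be summable, and the embedding into $c_0$ can then be written down. Beyond basic functional analysis we quote two classical results, both peripheral. Milutin's theorem passes from $[0,1]$ to another compact metric space, and a theorem of Lindenstrauss and Rosenthal supplies the automorphism at the end, as it does in \cite{K}.

Several ingredients are borrowed. Testing extendability on the canonical embedding $X\to C(B_{X^*})$ is Zippin's method \cite{Z}. Castillo and Moreno \cite{CM} used it to characterize the quotients in question by weak$^*$-continuous metric projections, which are close relatives of $S$. Two ideas come from the proof of \cite[Theorem 5.1]{K}: factoring a difference of two extensions through $\ell_1/X$, and repeatedly choosing the larger of two values whose difference is known. There the two values are one-sided limits at a dyadic rational. The interlaced choice of blocks is a gliding hump argument of the kind used in \cite{JZ2}. What we add is the inequality of Proposition \ref{ineq} and the direct passage from it to $c_0$. For related later work see \cite{CCKY} and \cite{K2}.

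\section{Preliminary results}

Scalars may be real or complex. Subspaces are closed and operators are bounded. We write $B_X$ for the closed unit ball of $X$, and dual balls carry the weak$^*$ topology.

If $V$ has a (UFDD) with partial sum projections $P_0=0,P_1,P_2,\dots$, we always give $V$ an equivalent norm for which
\begin{equation}\label{unc}
\Big\|\sum_{j=1}^m a_j(P_j-P_{j-1})\Big\|\le\max_{j\le m}|a_j|
\end{equation}
for all $m$ and all scalars $a_j$.

We say that a subspace $X$ of $\ell_1$ has the {\it extension property} (EP) if every operator $X\to C[0,1]$ extends to an operator $\ell_1\to C[0,1]$. Milutin's theorem \cite{M} states that $C(K)$ is isomorphic to $C[0,1]$ for every uncountable compact metric space $K$. Hence, if $X$ has (EP), the canonical embedding of $X$ into $C(B_{X^*})$ extends to an operator
\begin{equation}\label{T}
T:\ell_1\to C(B_{X^*}),\qquad Tx(x^*)=x^*(x)\quad(x\in X,\ x^*\in B_{X^*}).
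\end{equation}
(If $X=\{0\}$, take $T=0$.) This is the only consequence of (EP) that we use.

The result of Lindenstrauss and Rosenthal \cite{LR} that we need is the following.

\begin{Thm}\label{LR}
If $X$ and $X'$ are infinite-dimensional subspaces of $\ell_1$ and $\ell_1/X$ is isomorphic to $\ell_1/X'$, then $\tau(X)=X'$ for some automorphism $\tau$ of $\ell_1$.
\end{Thm}

Subspaces of $c_0$ will be recognized by a standard elementary test.

\begin{Lem}\label{test}
Let $Z$ be a Banach space and let $G_1,G_2,\dots$ be nonempty subsets of $B_{Z^*}$, each spanning a finite-dimensional space. Put $p_k(z)=\sup_{g\in G_k}|g(z)|$. Suppose that $p_k(z)\to0$ for all $z$ in a dense subset of $B_Z$, and that for some $C>0$ we have $\|z\|\le C\sup_kp_k(z)$ for all $z\in Z$. Then $Z$ is isomorphic to a subspace of $c_0$.
\end{Lem}

\begin{proof}
Choose a finite $(2C)^{-1}$-net in each $G_k$, and list these nets one after another as a sequence $(g_i)$. This sequence is bounded and tends to zero on a dense subset of $B_Z$, so it is weak$^*$-null. Thus $Jz=(g_i(z))_i$ defines an operator $J:Z\to c_0$. We have $\|z\|\le C\|Jz\|+\frac12\|z\|$, so $J$ is an embedding.
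\end{proof}

\section{The extension property and $\ell_1$-estimates}\label{estimates}

In this section $Q:\ell_1\to Y$ is a surjection with $\|Q\|\le1$ whose kernel $X$ has (EP). Let $(e_i)$ be the unit vector basis of $\ell_1$, and put
$$F_0=\{0\},\qquad F_n=\operatorname{span}\{Qe_1,\dots,Qe_n\}.$$
Let $K=B_{\ell_\infty}$, which is compact in the metric $\sum_i2^{-i}|\xi_i-\eta_i|$; this metric gives the weak$^*$ topology. An {\it $n$-cylinder} is a nonempty subset of $K$ obtained by prescribing the first $n$ coordinates. In particular $K$ is the only $0$-cylinder.

\begin{Lem}\label{S}
There is an operator $S:Y\to C(K)$ such that, for all $y\in Y$ and $n\ge0$, every $n$-cylinder contains a point $\eta$ with
$$|Sy(\eta)|\ge d(y,F_n).$$
\end{Lem}

\begin{proof}
Take $T$ as in \eqref{T}. For $u\in\ell_1$ the function $\xi\mapsto\xi(u)-Tu(\xi|_X)$ is continuous on $K$, and it vanishes identically when $u\in X$. By the open mapping theorem, the formula
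$$S(Qu)(\xi)=\xi(u)-Tu(\xi|_X)$$
therefore defines an operator $S:Y\to C(K)$.

Let $y=Qu$, and consider the cylinder with prescribed coordinates $\xi_1,\dots,\xi_n$. By the Hahn--Banach theorem there is $f\in B_{Y^*}$ which vanishes on $F_n$ and satisfies $f(y)=d(y,F_n)$. Then $Q^*f$ belongs to $K$ and its first $n$ coordinates are zero. So both points
$$\eta_\pm=(\xi_1,\dots,\xi_n,0,0,\dots)\pm Q^*f$$
lie in the cylinder. They have the same restriction to $X$, so the terms involving $T$ cancel in
$$Sy(\eta_+)-Sy(\eta_-)=2Q^*f(u)=2d(y,F_n).$$
One of $\eta_+$ and $\eta_-$ is thus the required point.
\end{proof}

Fix such an $S$, and let
$$\omega_n(y)=\sup\{|Sy(\xi)-Sy(\eta)|:\ \xi,\eta\in K\text{ lie in the same $n$-cylinder}\}.$$
If $L$ is a bounded subset of a finite-dimensional subspace of $Y$, then $S(L)$ is uniformly equicontinuous. Since $n$-cylinders have diameter at most $2^{1-n}$, it follows that
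\begin{equation}\label{equi}
\lim_{n\to\infty}\ \sup_{y\in L}\omega_n(y)=0.
\end{equation}

\begin{Prop}\label{ineq}
For all $y_1,\dots,y_r\in Y$ and all integers $0\le n_0\le n_1\le\dots\le n_r$,
$$\sum_{k=1}^r d(y_k,F_{n_{k-1}})\le\|S\|\max_{|\theta_k|=1}\Big\|\sum_{k=1}^r\theta_ky_k\Big\|+\sum_{k=1}^r\omega_{n_k}(y_k).$$
\end{Prop}

\begin{proof}
Start with any $n_0$-cylinder $K_0$. Given an $n_{k-1}$-cylinder $K_{k-1}$, use Lemma \ref{S} to find a point of it at which $|Sy_k|\ge d(y_k,F_{n_{k-1}})$, and let $K_k\subset K_{k-1}$ be the $n_k$-cylinder containing that point. Any $\xi\in K_r$ then satisfies
$$d(y_k,F_{n_{k-1}})\le|Sy_k(\xi)|+\omega_{n_k}(y_k)\qquad(1\le k\le r).$$
Choose unimodular $\theta_k$ with $\theta_kSy_k(\xi)=|Sy_k(\xi)|$ and sum over $k$.
\end{proof}

\section{Subspaces of $c_0$ and the converse theorem}

The next statement is arranged to cover both of Kalton's hypotheses at once.

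\begin{Thm}\label{embed}
Let $Z$ be a subspace of a space $V$ having a (UFDD) with partial sum projections $(P_m)$, and let $R:V^*\to Z^*$ be the restriction map. Let $Y$ be a subspace of $Z^*$ which contains $RP_m^*(V^*)$ for every $m$. If $Y$ is isomorphic to $\ell_1/X$, where $X$ has (EP), then $Y=Z^*$ and $Z$ is isomorphic to a subspace of $c_0$.
\end{Thm}

\begin{proof}
Take a surjection $Q:\ell_1\to Y$ with kernel $X$ and $\|Q\|\le1$, and keep the notation of Section \ref{estimates}. Let $(z_i)$ be a dense sequence in $B_Z$.

{\it The blocking.} Put $m_0=n_0=0$ and $L_0=\{0\}$. For $k=1,2,\dots$ choose, in this order:
\begin{enumerate}
\item[(a)] $n_k>n_{k-1}$ such that $\omega_{n_k}(y)\le4^{-k}$ for all $y\in L_{k-1}$;
\item[(b)] a finite set $A_k\subset B_Z$, containing $z_1,\dots,z_k$, such that $\|u\|\le2\max_{z\in A_k}|u(z)|$ for all $u\in F_{n_k}$;
\item[(c)] $m_k>m_{k-1}$ such that $\|z-P_{m_k}z\|\le4^{-k-1}$ for all $z\in A_k$.
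\end{enumerate}
Then put
$$D_k=P_{m_k}-P_{m_{k-1}},\qquad L_k=RD_k^*(B_{V^*}).$$
Each $L_k$ is a bounded subset of a finite-dimensional subspace of $Y$, so (a) is possible by \eqref{equi}. Choice (b) is possible because $F_{n_k}$ is finite-dimensional.

Let $k\ge2$ and $y\in L_k$. Since $D_kz=D_k(z-P_{m_{k-1}}z)$ and $\|D_k\|\le1$, (c) gives
\begin{equation}\label{small}
|y(z)|\le\|D_kz\|\le4^{-k}\qquad(z\in A_{k-1}).
\end{equation}
By (b), every $u\in F_{n_{k-1}}$ therefore satisfies $\|u\|\le2\|y-u\|+2\cdot4^{-k}$. As $\|y\|\le\|y-u\|+\|u\|$, we obtain
\begin{equation}\label{far}
\|y\|\le3d(y,F_{n_{k-1}})+2\cdot4^{-k}\qquad(y\in L_k).
\end{equation}
This also holds for $k=1$, because $F_0=\{0\}$.

{\it Summability.} Fix $v^*\in B_{V^*}$ and put $y_k=RD_k^*v^*\in L_k$. By \eqref{unc}, any finite sum of distinct terms $\theta_ky_k$ with $|\theta_k|=1$ has norm at most one. By (a), $\omega_{n_{k+1}}(y_k)\le4^{-k-1}$. Apply Proposition \ref{ineq} to $y_1,y_3,\dots,y_{2r-1}$ with the integers $n_0,n_2,\dots,n_{2r}$, and to $y_2,y_4,\dots,y_{2r}$ with the integers $n_1,n_3,\dots,n_{2r+1}$. Adding and letting $r\to\infty$, we get
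$$\sum_{k=1}^\infty d(y_k,F_{n_{k-1}})\le2\|S\|+\frac1{12}.$$
Together with \eqref{far} this yields
\begin{equation}\label{sum}
\sum_{k=1}^\infty\big(\|y_k\|+2^{-k}\big)\le C:=6\|S\|+2.
\end{equation}
The series $\sum_ky_k$ converges weak$^*$ to $Rv^*$, and by \eqref{sum} it converges in norm. Hence $Rv^*\in Y$. Since $R(B_{V^*})=B_{Z^*}$, we conclude that $Y=Z^*$.

{\it The embedding.} We apply Lemma \ref{test} to the sets
$$G_k=\Big\{\frac{y}{\|y\|+2^{-k}}:\ y\in L_k\Big\}\subset B_{Z^*}.$$
By \eqref{small}, $p_k(z_i)\le2^{-k}$ whenever $k>i$. Given $z\in Z$, choose $v^*\in B_{V^*}$ with $v^*(z)=\|z\|$, and define $y_k$ as above. Then \eqref{sum} gives
$$\|z\|=\sum_{k=1}^\infty y_k(z)\le\sum_{k=1}^\infty\big(\|y_k\|+2^{-k}\big)p_k(z)\le C\sup_kp_k(z).$$
Thus $Z$ embeds into $c_0$.
\end{proof}

Kalton's theorem now follows.

\begin{Thm}\label{main}
Let $X$ be a subspace of $\ell_1$ such that every operator from $X$ into $C[0,1]$ extends to $\ell_1$. Assume that either
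\newline
(i) $\ell_1/X$ has a (UFDD), or
\newline
(ii) $\ell_1/X$ is isomorphic to $Z^*$, where $Z$ embeds into a space with a (UFDD).
\newline
Then $\ell_1/X$ is isomorphic to the dual of a subspace of $c_0$, and $\ell_1$ has an automorphism $\tau$ for which $\tau(X)$ is weak$^*$-closed.
\end{Thm}

\begin{proof}
In case (ii), apply Theorem \ref{embed} with $Y=Z^*$.

In case (i), let $Y$ be $\ell_1/X$, renormed so that its partial sum projections $\Pi_m$ satisfy \eqref{unc}. Let $V$ be the closure of $\bigcup_m\Pi_m^*(Y^*)$ in $Y^*$. The projections $P_m=\Pi_m^*|_V$ define a (UFDD) of $V$ satisfying \eqref{unc}. The canonical map $Y\to V^*$ is isometric, because $\|\Pi_m\|\le1$ and $\Pi_my\to y$ for $y\in Y$. It takes $\Pi_m(Y)$ into $P_m^*(V^*)$, and hence onto it, since the dimensions agree. So Theorem \ref{embed} applies with $Z=V$.

In both cases $\ell_1/X$ is isomorphic to $Z^*$ for a subspace $Z$ of $c_0$, and we may take $Z$ to be supported on the even coordinates. Then $Z^\perp$ is an infinite-dimensional weak$^*$-closed subspace of $\ell_1$, and $\ell_1/Z^\perp=Z^*$ is isomorphic to $\ell_1/X$. If $X$ is infinite-dimensional, Theorem \ref{LR} gives an automorphism $\tau$ with $\tau(X)=Z^\perp$. Otherwise $X$ is already weak$^*$-closed.
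\end{proof}

\noindent{\it Remark.} The proof also gives two refinements found in \cite{K}. In case (ii) the given predual $Z$ itself embeds into $c_0$. In case (i), inequality \eqref{sum} shows that $\ell_1/X$ is isomorphic to the $\ell_1$-sum of a blocking of its (UFDD).

\medskip

\noindent{\it Remark.} Lemma \ref{S} also shows that (EP) implies the very strong Schur property of $Y=\ell_1/X$, which is \cite[Theorem 5.1]{K}. Consider a bounded tree in $Y$ in which the immediate successors of each node form an infinite $\delta$-separated family. Given a node and an $n$-cylinder, compactness provides a successor $y$ with $d(y,F_n)>\delta/3$. By Lemma \ref{S} and continuity, $|Sy|>\delta/3$ throughout some subcylinder. Iterating, we obtain a branch and a decreasing sequence of cylinders, which have a common point $\xi$. The functional $y\mapsto Sy(\xi)$ has norm at most $\|S\|$ and exceeds $\delta/3$ in modulus at every node of the branch after the root. We have not reproved the characterizations of subspaces of $c_0$ in Sections 3 and 4 of \cite{K}, which are of independent interest.

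\begin{thebibliography}{99}

\bibitem{CCKY} F. Cabello S\'anchez, J. M. F. Castillo, N. J. Kalton and D. T. Yost, {\it Twisted sums with $C(K)$ spaces}, Trans. Amer. Math. Soc. {\bf 355} (2003), 4523--4541.

\bibitem{CM} J. M. F. Castillo and Y. Moreno, {\it Extensions by spaces of continuous functions}, Proc. Amer. Math. Soc. {\bf 136} (2008), 2417--2423.

\bibitem{GKL} G. Godefroy, N. J. Kalton and G. Lancien, {\it Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. {\bf 10} (2000), 798--820.

\bibitem{GKL2} G. Godefroy, N. J. Kalton and G. Lancien, {\it Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. {\bf 353} (2001), 3895--3918.

\bibitem{JZ2} W. B. Johnson and M. Zippin, {\it On subspaces of quotients of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. {\bf 13} (1972), 311--316.

\bibitem{JZ} W. B. Johnson and M. Zippin, {\it Extension of operators from weak$^*$-closed subspaces of $\ell_1$ into $C(K)$ spaces}, Studia Math. {\bf 117} (1995), 43--55.

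\bibitem{K} N. J. Kalton, {\it On subspaces of $c_0$ and extension of operators into $C(K)$-spaces}, Quart. J. Math. {\bf 52} (2001), 313--328. Our numbering follows arXiv:math/9911144.

\bibitem{K2} N. J. Kalton, {\it Extension of linear operators and Lipschitz maps into $\mathcal C(K)$-spaces}, New York J. Math. {\bf 13} (2007), 317--381.

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, {\it Automorphisms in $c_0$, $\ell_1$ and $m$}, Israel J. Math. {\bf 7} (1969), 227--239.

\bibitem{M} A. A. Milutin, {\it Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum} (Russian), Teor. Funkci\u\i\ Funkcional. Anal. i Prilo\v zen. {\bf 2} (1966), 150--156.

\bibitem{Z} M. Zippin, {\it A global approach to certain operator extension problems}, Lecture Notes in Math. {\bf 1470}, Springer, 1991, 78--84.

\end{thebibliography}

\end{document}
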